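\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sd}{\mathbb S^d}
\newcommand{\Hone}{\mathrm H^1(\mathbb S^d)}
\newcommand{\e}{\mathsf e}
\newcommand{\ii}{\mathsf i}
\newcommand{\h}{\mathsf h}

\title[Improved interpolation inequalities without flows]
{A short variational proof of the improved interpolation inequalities on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The improved subcritical interpolation inequalities of Dolbeault, Esteban,
Kowalczyk and Loss are proved without any evolution equation. A minimization
reduces them to a bound on the solutions of an ordinary differential equation,
and this bound is obtained by differentiating the equation once. A single
argument covers all dimensions and exponents of their theorem and gives a
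somewhat stronger inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the uniform probability measure on $\Sd$, $d\ge1$, and let
$\|\cdot\|_q$ be the norm of $\mathrm L^q(\Sd,d\mu)$. Set $2^*=2d/(d-2)$ if
$d\ge3$ and $2^*=\infty$ otherwise. For $p\in(1,2)\cup(2,2^*)$, the
\emph{entropy} and the \emph{Fisher information} of $u\in\Hone$,
\[
\e:=\frac{\|u\|_p^2-\|u\|_2^2}{p-2}\qquad\text{and}\qquad
\ii:=\|\nabla u\|_2^2\,,
\]
satisfy the sharp interpolation inequality
\begin{equation}\label{basic}
d\,\e\le\ii\,.
\end{equation}
Although the constant $d$ cannot be increased, $\e$ can be replaced by a
strictly convex function of $\e$ with slope $1$ at the origin. Such an
\emph{improved} inequality is the main result, Theorem~1.1, of J.~Dolbeault,
M.J.~Esteban, M.~Kowalczyk and M.~Loss in \cite{DEKL}. The aim of this note is
to give a simpler proof of it.

Let us first recall how these inequalities have been obtained.
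Inequality~\eqref{basic} is due to D.~Bakry and M.~\'Emery \cite{BE} for
$p\le2^\sharp:=(2d^2+1)/(d-1)^2$, and to M.-F.~Bidaut-V\'eron and L.~V\'eron
\cite{BVV} and W.~Beckner \cite{Be} up to $2^*$. The proof in \cite{BVV}
applies the identities of B.~Gidas and J.~Spruck \cite{GS} to a minimizer. For
logarithmic Sobolev inequalities, the use of minimizers goes back to O.~Rothaus
\cite{R}. A one-dimensional version of this proof of \eqref{basic} is given in
\cite[Section~3.2]{DEKL0}, and it is the earlier argument closest to ours.

The improvements originate in the work of A.~Arnold and J.~Dolbeault \cite{AD}
for $p<2$ and of J.~Demange \cite{De} for $p>2$. After \cite{DEKL}, they were
revisited, with a better constant, in \cite{DE} and \cite[Appendix~B]{BDS}. All
proofs of the theorem known to us follow a diffusion flow until it reaches
equilibrium. For $p>2^\sharp$ this flow is nonlinear, because $\ii-d\,\e$ need
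not decrease along the heat flow \cite{DEL}.

Our proof has three steps.

\smallskip\noindent
1) If the improved inequality fails, a minimization produces a monotone
solution of a semilinear equation, together with an \emph{upper} bound on a
Lagrange multiplier $\lambda$ (Section~\ref{Sec:Min}).

\smallskip\noindent
2) We differentiate this equation, which is an ODE, and use the product rule.
This gives an integral inequality for $|\nabla\log u|^2$
(Section~\ref{Sec:Diff}).

\smallskip\noindent
3) The Cauchy--Schwarz and H\"older inequalities turn it into a \emph{lower}
bound on $\lambda$, which contradicts the upper bound (Section~\ref{Sec:CS}).

\smallskip
To state the result we need the notation of \cite{DEKL}. Let
$\h(s):=1-(p-2)\,s$, and call $s$ \emph{admissible} if $s\ge0$ and $\h(s)>0$.
If $\|u\|_p=1$, then $\e$ is admissible and $\h(\e)=\|u\|_2^2$. For $\beta\ge1$
and $\kappa=\beta\,(p-2)+1$, let
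\begin{gather*}
\gamma(\beta):=-\Big(\frac{d-1}{d+2}\,(\kappa+\beta-1)\Big)^2
+\kappa\,(\beta-1)+\frac d{d+2}\,(\kappa+\beta-1)\,,\\
\gamma_1:=\gamma(1)\,,\qquad
\delta(\beta):=\frac{p-(4-p)\,\beta}{2\,\beta\,(p-2)}\,.
\end{gather*}
Set $\mathfrak B(p,d):=\{1\}$ if $p<2$, and
\[
\mathfrak B(p,d):=\big\{\beta\ge1\,:\,\gamma(\beta)>0\,,\ (4-p)\,\beta\le2\big\}
\quad\text{if }p>2\,.
\]
To a continuous function $\omega$ of the admissible $s$ we associate
\begin{equation}\label{phi}
\phi_\omega(s):=\int_0^s\exp\Big(\int_z^s\omega(t)\,dt\Big)\,dz\,,
\quad\text{which solves}\quad\phi_\omega'=1+\omega\,\phi_\omega\,.
\end{equation}
Let
\[
\omega_\beta:=\frac{\gamma(\beta)}{2\,\beta^2}\,\h^{-\delta(\beta)}\,,\qquad
\varphi_\beta:=\phi_{\omega_\beta}\,.
\]
Computing the inner integral in \eqref{phi} gives the formulas by which these
functions are defined in \cite{DEKL}:
\begin{align*}
\varphi_\beta(s)&=\int_0^s\exp\Big[\tfrac{\gamma(\beta)}{\beta\,(\beta-1)\,p}
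\big(\h(z)^{1-\delta(\beta)}-\h(s)^{1-\delta(\beta)}\big)\Big]\,dz
\quad\text{if }\beta>1\,,\\
\varphi_1&=\tfrac2{\gamma_1+2\,(p-2)}\,
\Big(\h^{-\frac{\gamma_1}{2\,(p-2)}}-\h\Big)\,,
\end{align*}
with $\varphi_1=\frac1{2-p}\,\h\log\h$ if $\gamma_1=2\,(2-p)$. Finally, let
\[
\varphi:=\sup_{\beta\in\mathfrak B(p,d)}\varphi_\beta\,,\qquad
\Phi(s):=\big(1+(p-2)\,s\big)\;\varphi\Big(\frac s{1+(p-2)\,s}\Big)\,.
\]

\begin{theorem}[Dolbeault, Esteban, Kowalczyk, Loss]\label{Thm:Main}
Let $d\ge1$ and $p\in(1,2)\cup(2,2^*)$, with $p<9+4\sqrt3$ if $d=2$. Every
$u\in\Hone$ with $\|u\|_2=1$ satisfies
\begin{equation}\label{main}
d\;\Phi\Big(\frac{\|u\|_p^2-1}{p-2}\Big)\le\|\nabla u\|_2^2\,.
\end{equation}
One has $\Phi(0)=0$, $\Phi'(0)=1$, and $\Phi''>0$ a.e.\ on $(0,\infty)$ if
$p>2$, and a.e.\ on $(0,1/(2-p))$ if $p<2$. In the limit case $p=2$, with
$\gamma_1^*=(4d-1)/(d+2)^2$, every nonzero $u\in\Hone$ satisfies
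\begin{equation}\label{log}
\int_{\Sd}u^2\log\frac{u^2}{\|u\|_2^2}\,d\mu\le\frac4{\gamma_1^*}\,\|u\|_2^2\,
\log\Big(1+\frac{\gamma_1^*}{2d}\,\frac{\|\nabla u\|_2^2}{\|u\|_2^2}\Big)\,.
\end{equation}
\end{theorem}

The three steps prove the following statement, from which
Theorem~\ref{Thm:Main} is deduced in Section~\ref{Sec:Proof}.

\begin{theorem}\label{Thm:Weight}
Let $d\ge1$, $p\in(1,2)\cup(2,2^*)$ and $\beta\in\mathfrak B(p,d)$. Let $\omega$
be a continuous function of the admissible $s$ such that
\begin{equation}\label{Omega}
\omega\le\Omega_\beta:=
\frac{2\,\gamma(\beta)}{\beta^2\,\big(\h+\h^{\delta(\beta)}\big)}\,.
\end{equation}
Then $d\,\phi_\omega(\e)<\ii$ for every nonconstant $u\in\Hone$ with
$\|u\|_p=1$.
\end{theorem}

Neither \eqref{basic} nor any other inequality with a sharp Sobolev or
Poincar\'e constant is used in the proof.

\section{Symmetrisation and the Euler--Lagrange equation}\label{Sec:Min}

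In this section and the next one, $p\in(1,2)\cup(2,2^*)$. Let $x\in[-1,1]$ be
the last coordinate on $\Sd\subset\mathbb R^{d+1}$ and let $\nu:=1-x^2$. For
functions of $x$ alone, $d\mu$ is a multiple of $\nu^{d/2-1}\,dx$, and
\[
|\nabla u|^2=\nu\,|u'|^2\,,\qquad\Delta u=\nu\,u''-d\,x\,u'\,.
\]
For real numbers $\lambda$ and $A$, we consider the equation
\begin{equation}\label{EL}
-\Delta u+\frac\lambda{p-2}\,u=A\,u^{p-1}\quad\text{on }\Sd\,.
\end{equation}
Besides Rellich's theorem and the Lagrange multiplier rule, we use two
classical facts.

\smallskip\noindent
\emph{Rearrangement} \cite[Chapter~7]{Ba}. For any $u\in\Hone$ there is a
nondecreasing function of $x$, $u^*\in\Hone$, which is equimeasurable with
$|u|$ and satisfies $\|\nabla u^*\|_2\le\|\nabla u\|_2$.

\smallskip\noindent
\emph{Regularity} (subcritical bootstrap, Schauder estimates and the strong
maximum principle, see \cite{GT}). A nonnegative weak solution
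$u\in\Hone\setminus\{0\}$ of \eqref{EL} belongs to $C^2(\Sd)$, and it is
positive if $p>2$.

\smallskip
By a \emph{monotone solution} we mean a nonconstant, nonnegative solution
$u\in C^2(\Sd)$ of \eqref{EL} which is a nondecreasing function of $x$ and
satisfies $\|u\|_p=1$.

\begin{lemma}\label{Lem:Min}
Let $\omega$ be a continuous function of the admissible $s$. Suppose that
$\ii\le d\,\phi_\omega(\e)$ for some nonconstant $u_0\in\Hone$ with
$\|u_0\|_p=1$. Then there is a monotone solution $u$ whose parameter satisfies
\begin{equation}\label{upper}
\lambda\le d+\omega\big(\e[u]\big)\,\ii[u]\,.
\end{equation}
\end{lemma}

\begin{proof}
With $\rho(s):=\exp\big(-\int_0^s\omega\big)$, we minimize
\[
J:=\rho(\e)\,\big(\ii-d\,\phi_\omega(\e)\big)\quad\text{on}\quad
\big\{u\in\Hone\,:\,\|u\|_p=1\,,\ \e[u]\le\e[u_0]\big\}\,.
\]
On this set $\e=(1-\|u\|_2^2)/(p-2)$ stays in a compact interval of admissible
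values. Minimizing sequences are therefore bounded in $\Hone$, and Rellich's
theorem provides a minimizer $u$. As $J$ vanishes on constants and
$J[u_0]\le0$, we can choose $u$ nonconstant: if the minimum is $0$, take
$u=u_0$. A function of $\Hone$ with at most two values is constant. Hence
$|u|$ is nonconstant, $\e[u]>0$, and $u^*$ is also a nonconstant minimizer. We
assume from now on that $u=u^*$.

For the same reason $u$ and $u^{p-1}$ are linearly independent, that is, the
two constraints have independent differentials at $u$. By \eqref{phi},
\[
DJ=\rho(\e)\,\Big(D\ii-\big(d+\omega(\e)\,\ii\big)\,D\e\Big)\,.
\]
The multiplier rule says that $DJ+\eta\,D\e$ is a multiple of $D\|u\|_p^p$,
where $\eta\ge0$ because the constraint on $\e$ is an upper bound. This is the
weak form of \eqref{EL} with $\lambda=d+\omega(\e)\,\ii-\eta/\rho(\e)$.
\end{proof}

\section{Monotone solutions}

Fix $\beta\in\mathfrak B(p,d)$ and set
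\[
\tau:=1-\frac1\beta\,,\qquad a:=\frac{p-1}{d+2}\,,\qquad
\Gamma:=d\,a\,\big(1-(d-2)\,a\big)\,.
\]
Then $\tau=0$ if $p<2$, while $0\le\tau<1$ and $2\,\tau\le p-2$ if $p>2$. Since
$\kappa/\beta=(d+2)\,a-\tau$, we have
\begin{equation}\label{c}
\begin{aligned}
c:=\frac{\gamma(\beta)}{\beta^2}
&=-(d-1)^2a^2+\big((d+2)\,a-\tau\big)\,\tau+d\,a\,(1-\tau)\\
&=\Gamma-(a-\tau)^2\,,
\end{aligned}
\end{equation}
and
\begin{equation}\label{delta}
\delta:=\delta(\beta)=\frac12\,(1-\tau)+\frac12\Big(1-\frac{2\,\tau}{p-2}\Big)
\in[0,1]\,.
\end{equation}
The constant $c$ is positive. This is part of the definition of
$\mathfrak B(p,d)$ if $p>2$, and it follows from $c=a\,(d-(d-1)^2a)$ and
$a<1/(d+2)$ if $p<2$.

\subsection{The differentiated equation}\label{Sec:Diff}

Let $u$ be a monotone solution and let $(x_0,1)$ be the subinterval of $(-1,1)$
on which $u>0$. There $u$ is smooth, and we set
\[
g:=u'/u\,,\qquad y:=\nu\,g^2=|\nabla\log u|^2\,.
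\]
We eliminate $A$ by dividing \eqref{EL} by $u^{p-1}$ and differentiating. The
result is $(\Delta u)'-(p-1)\,g\,\Delta u+\lambda\,u'=0$, that is,
\[
\nu\,\big(u'''-(d+2)\,a\,g\,u''\big)-(d+2)\,x\,Z+(\lambda-d)\,u'=0\,,
\quad\text{where}\quad Z:=u''-d\,a\,g\,u'\,.
\]
Using $(g\,u')'=2\,g\,u''-g^2u'$, the coefficient of $\nu$ is equal to
$Z'+(d-2)\,a\,g\,Z-\Gamma\,g^2u'$. The equation and the definition of $Z$
therefore read
\begin{align*}
\big(\nu^{d/2+1}Z\big)'&=\nu^{d/2}\,
\Big[\big(\Gamma\,y-(\lambda-d)\big)\,u'-(d-2)\,a\,\nu\,g\,Z\Big]\,,\\
\big(u^{-2\tau}u'\big)'&=u^{-2\tau}\,\Big[Z+(d\,a-2\,\tau)\,g\,u'\Big]\,.
\end{align*}
Let $F:=\nu^{d/2+1}Z\cdot u^{-2\tau}u'$. The product rule and \eqref{c} give
\begin{equation}\label{key}
F'=\nu^{d/2}\,u^{-2\tau}\,\Big[\nu\,\big(Z+(a-\tau)\,g\,u'\big)^2
+\big(c\,y-(\lambda-d)\big)\,|u'|^2\Big]\,.
\end{equation}

We check that $F$ tends to $0$ at both ends of $(x_0,1)$. Write
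\[
F=|\nabla u|\cdot\nu^{\frac{d-1}2}\,u^{-2\tau}\,
\Big(\Delta u+d\,x\,u'-d\,a\,\frac{|\nabla u|^2}u\Big)\,.
\]
The factor $|\nabla u|$ vanishes at $x_0$ and at $1$, where $u$ attains its
extrema. The rest is bounded. Indeed, either $\tau=0$ or $\min u>0$. Next,
$u'=|\nabla u|/\sqrt\nu$ is bounded because $\nabla u$ is Lipschitz and
vanishes at the poles. Finally $|\nabla u|^2\le2\,M\,u$ with
$M=\|\nabla^2u\|_\infty$, because Taylor's formula along a geodesic gives
$0\le u-t\,|\nabla u|+M\,t^2/2$ for all $t$.

We now drop the square in \eqref{key} and integrate. With $R:=(\lambda-d)/c$,
we obtain
\begin{equation}\label{int}
\int u^{2-2\tau}\,y\,(y-R)\,d\mu\le0\,.
\end{equation}
Here and in the next subsection, integrals are taken over $\{u>0\}$. They are
finite since $u\,y$ is bounded. As $y\not\equiv0$, we also see that $R>0$.

\subsection{A lower bound on the multiplier}\label{Sec:CS}

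Inequality \eqref{int} can be written as
\[
\int u^{2-2\tau}\,(2\,y-R)^2\,d\mu\le R^2\int u^{2-2\tau}\,d\mu\,.
\]
Let $\h=\h(\e)=\|u\|_2^2$. By the Cauchy--Schwarz inequality,
\[
2\,\ii-R\,\h=\int u^{1+\tau}\cdot u^{1-\tau}\,(2\,y-R)\,d\mu
<R\,\Big(\int u^{2+2\tau}\,d\mu\int u^{2-2\tau}\,d\mu\Big)^{1/2}\,.
\]
The inequality is strict because $2\,y-R<0$ near $x=1$. Since $\mu$ is a
probability measure and $\|u\|_p=1$, H\"older's inequality gives
\[
\int u^{2-2\tau}\,d\mu\le\h^{1-\tau}\,,\qquad
\int u^{2+2\tau}\,d\mu\le\h^{1-\frac{2\tau}{p-2}}\,.
\]
By \eqref{delta}, this means that $2\,\ii<R\,(\h+\h^\delta)$. In terms of the
function $\Omega_\beta$ of \eqref{Omega}, the outcome of this section is as
follows.

\begin{proposition}\label{Prop:Lower}
For any $\beta\in\mathfrak B(p,d)$, every monotone solution $u$ of \eqref{EL}
satisfies
\[
\lambda>d+\Omega_\beta\big(\e[u]\big)\,\ii[u]\,.
\]
\end{proposition}

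\section{Improved inequalities for $p\in(1,2^*)$: proof of the theorems}
\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Weight}]
By Lemma~\ref{Lem:Min}, a counterexample would produce a monotone solution
satisfying \eqref{upper}. Since $\omega\le\Omega_\beta$, this contradicts
Proposition~\ref{Prop:Lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The set $\mathfrak B(p,d)$ is not empty, as is checked in the Appendix.

\smallskip\noindent\emph{The inequality.}
We have $\h\le\h^\delta$, because $\h\le1$ if $p>2$ and $\delta=1$ if $p<2$.
Hence $\omega_\beta\le2\,\omega_\beta\le\Omega_\beta$. If $\|u\|_p=1$,
Theorem~\ref{Thm:Weight} gives $d\,\varphi_\beta(\e)\le\ii$ for all
$\beta\in\mathfrak B(p,d)$, constant functions being a trivial case, and so
$d\,\varphi(\e)\le\ii$. If $\|u\|_2=1$, we apply this to $u/\|u\|_p$ and get
\eqref{main}.

\smallskip\noindent\emph{The properties of $\Phi$.}
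With $m=1+(p-2)\,s$, we have $\Phi(s)=m\,\varphi(s/m)$ and
$\Phi''(s)=m^{-3}\,\varphi''(s/m)$. It is thus enough to show that
$\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi''>0$ a.e. If $p<2$, this is clear
from $\varphi=\varphi_1$ and
$\varphi_1''=\frac{\gamma_1}2\,\h^{-2-\gamma_1/(2(p-2))}$.

Let $p>2$. The function $\omega_\beta=\frac c2\,\h^{-\delta}$ is nondecreasing,
so that
\begin{equation}\label{convex}
\varphi_\beta''=\omega_\beta+(\omega_\beta'+\omega_\beta^2)\,\varphi_\beta
\ge c/2\,.
\end{equation}
Moreover $\omega_\beta\le\Gamma/\h$. Therefore $\varphi$ is finite and convex,
and $s<\varphi(s)\le\phi_{\Gamma/\h}(s)$ for admissible $s>0$, while
$\varphi(0)=0$. In particular $\varphi'(0)=1$. A convex function is twice
differentiable a.e.; let $s>0$ be such a point. Choose $\beta_n$ such that
$\varphi_{\beta_n}(s)\to\varphi(s)$ and such that the corresponding pairs
$(c,\delta)$ converge to some $(\bar c,\bar\delta)\in[0,\Gamma]\times[0,1]$.
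With $\bar\omega=\frac{\bar c}2\,\h^{-\bar\delta}$, the function
$\phi_{\bar\omega}$ lies below $\varphi$ and touches it at $s$. We have
$\bar c>0$ because $\varphi(s)>s$. The computation \eqref{convex} then gives
$\varphi''(s)\ge\phi_{\bar\omega}''(s)\ge\bar c/2>0$.

\smallskip\noindent\emph{The case $p=2$.}
By homogeneity we may assume that $\|u\|_2=1$. As $p\to2_-$, we have
$\gamma_1\to\gamma_1^*$ and $\h\to1$, so that, by \eqref{phi},
$\Phi(s)\to\frac2{\gamma_1^*}\,(e^{\gamma_1^*s/2}-1)$ locally uniformly. At the
same time $\e\to\frac12\int_{\Sd}u^2\log u^2\,d\mu$. The limit of \eqref{main}
is \eqref{log}.
\end{proof}

We end with a comparison with the earlier proofs. The functional $J$ is the
Lyapunov functional of \cite[Section~4]{DEKL}, and the H\"older exponents of
Section~\ref{Sec:CS} also come from there and from \cite{De}. Identity
\eqref{key} is a pointwise, one-dimensional form of the computation of
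\cite{GS,BVV,DEKL0}, which is why the same constant $\gamma(\beta)$ appears.
The quantity $Z$ plays the role of the invariant tensors of \cite{MOW}; here it
is simply read off as the coefficient of $x$ in the differentiated equation.

The step which we have not found in the literature is to minimize $J$ and to
compare its multiplier with the bound of Proposition~\ref{Prop:Lower}. It
replaces the existence, regularity and large time analysis of a nonlinear
diffusion by Lemma~\ref{Lem:Min}. The change of unknown $u=w^\beta$, the
Bochner formula and the integral identities of \cite[Lemma~2.2]{DEKL} are not
needed, and $\beta=1$ and $\beta>1$ are treated together. The choice
$\omega=2\,\omega_\beta$ in Theorem~\ref{Thm:Weight} recovers the better
constant of \cite{DE} for $\beta\in\mathfrak B(p,d)$. When $\beta>1$, the
choice $\omega=\Omega_\beta$ improves on it, since
$\Omega_\beta(s)>2\,\omega_\beta(s)$ for $s>0$.

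\appendix
\section{Existence of an admissible $\beta$}

Let $p>2$ be as in Theorem~\ref{Thm:Main}. By \eqref{c}, we have to find
$\tau\in[0,1)$ such that $2\,\tau\le p-2=(d+2)\,a-1$ and $(a-\tau)^2<\Gamma$.
If $(d-1)^2a<d$, which is always true for $d=1$, we take $\tau=0$. Assume now
that $(d-1)^2a\ge d$, so that $d\,a>1$.
\begin{enumerate}
\item If $d\ge3$, then $p<2^*$ means that $a<1/(d-2)$. Hence $\Gamma>0$ and
$a<1$, and we take $\tau=a$.
\item If $d=2$, then $a\ge2$, and $p<9+4\sqrt3$ means that $a<2+\sqrt3$. Hence
$\Gamma-(a-1)^2=3-(a-2)^2>0$, and we take $\tau<1$ close to $1$.
\end{enumerate}

\end{document}
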